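\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\nb}{\mathrm{e}}
\newcommand{\kl}[2]{\mathrm{D}(#1\|#2)}
\newcommand{\cone}{\mathcal{I}}
\newcommand{\region}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Relative Entropy on a Segment and the Exact Set of Universally Useless Side Channels for Binary-Input Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A side channel that gives the encoder a noisy causal observation of the state is called universally useless if it increases the capacity of no binary-input channel whose state is known at the decoder.
Yang and Chen found the best sufficient condition for this property in terms of one noise measure.
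Here a necessary and sufficient condition is given: for every pair of states, the hypothesis-testing region of the side channel must lie in a fixed convex subset of the unit square.
The same condition is necessary and sufficient for channels with quantum outputs, and for Gallager's function on $[0,1]$ in place of the capacity.
As an application, the exact universal threshold of the binary symmetric side channel is determined.
It is a crossover probability of about $0.050$, whereas the earlier condition requires about $0.163$.
\end{abstract}

\section{Introduction}

Let a memoryless binary-input channel have an i.i.d.\ state $S$ that is known at the decoder, and let the encoder causally observe the output $\tilde S$ of a side channel $V=p_{\tilde S\mid S}$.
Write $C$ and $\underline C$ for the capacities with and without this observation.
Xu, Chen, Weissman, and Zhang \cite[Theorem~3]{xu} proved that $C=\underline C$ whenever
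\[
\gamma(V):=\sum_{\tilde s}\min_s V(\tilde s\mid s)
\]
is at least $1-\nb^{-1}$.
Yang and Chen \cite[Theorem~1.3]{yang} proved that $\gamma(V)\ge T$ suffices, where $T\approx0.325176$ is the root in $(0,1)$ of $T\ln T+(1-T)\ln(\nb-1)=0$.
They also showed that a binary erasure side channel with erasure probability below $T$ gives $C>\underline C$ for some channel and state distribution.
Thus $T$ is the best constant for $\gamma$, and we know of no later improvement of this criterion.
However, $\gamma(V)\ge T$ holds only for degraded versions of an erasure channel \cite[Lemma~3]{xu}.
The criterion leaves every other side channel undecided, including the binary symmetric channel $\mathrm{BSC}(q)$ with $0<q<T/2$.

This paper decides the question for all side channels.
Alphabets and matrix dimensions are finite, logarithms are natural, and $\wedge$ and $\vee$ stand for minimum and maximum.
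Probability vectors are identified with diagonal density matrices, and $H$ is the von Neumann entropy.
For $|x|\le1$, put
\[
g(x):=x+(1-x)\ln(1-x),\qquad \bar g(x):=\tfrac12\bigl(g(x)+g(-x)\bigr).
\]
For $t\in[0,1]$, put $I_0(t):=2t(1-t)$ and
\[
I_\mu(t):=\frac{(1-t)g(-\mu)+tg(\mu)-g(\mu(2t-1))}{\mu^2},\qquad 0<|\mu|\le1 .
\]
These functions are jointly continuous in $(\mu,t)$, as are their $t$-derivatives for $0<t<1$, and
\begin{equation}
I_\mu(0)=I_\mu(1)=0,\qquad I_\mu''(t)=\frac{-4}{1-\mu(2t-1)},\qquad I_{-\mu}(t)=I_\mu(1-t).
\label{basic}
\end{equation}
Let $\cone$ be the set of mixtures $\int I_\mu\,\nu(\diff\mu)$, where $\nu$ is a finite nonnegative measure on $[-1,1]$.
With $\inf\emptyset=+\infty$, define
\begin{align}
R(a,t)&:=\inf\left\{\frac{I_\mu(t)}{I_\mu'(a)}\colon |\mu|\le1,\ I_\mu'(a)>0\right\},
\label{R.def}\\
\region&:=\bigl\{(l,h)\in[0,1]^2\colon h-l\le R(a,h)+R(1-a,1-l)\text{ for all }a\in(0,1)\bigr\}.
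\label{K.def}
\end{align}
Each $R(a,\cdot)$ is either identically $+\infty$ or nonnegative and concave.
Hence $\region$ is convex and contains all points of the square with $h\le l$.

There are four results.
Theorem~\ref{segment} is the geometric tool.
Theorem~\ref{main} is the characterization and is the main result.
Theorem~\ref{thresholds} extracts sharp constants from it, and Theorem~\ref{nonbinary} shows that binary input is essential.

\begin{theorem}\label{segment}
For density matrices $\alpha,\beta$, let $z(t)=t\alpha+(1-t)\beta$ and $\chi(t)=H(z(t))-tH(\alpha)-(1-t)H(\beta)$.
Then $\chi\in\cone$.
Moreover, given finitely many $c_j\in\mathbf R$, $t_j\in[0,1]$, and $a_j\in(0,1)$, the inequality
\begin{equation}
\sum_j c_j\,\kl{z(t_j)}{z(a_j)}\ge0
\label{linear}
\end{equation}
holds for all pairs of density matrices if and only if it holds for all pairs of distributions on two points.
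\end{theorem}

In particular, the ratio bounds of \cite[Theorem~1.1]{yang} hold as weak inequalities for quantum relative entropy when the reference point is interior.
Such an extension was proposed in the conclusion of \cite{yang}.

\begin{theorem}\label{main}
Let $V$ be a side channel from $\mathcal S$ to $\tilde{\mathcal S}$, and fix a state distribution $p_S$ of full support.
The following statements are equivalent.
\begin{enumerate}
\item[a)] $\bigl(V(A\mid s),V(A\mid s')\bigr)\in\region$ for all $s,s'\in\mathcal S$ and $A\subseteq\tilde{\mathcal S}$.
\item[b)] $C=\underline C$ for every classical channel with binary input and binary output.
\item[c)] $C=\underline C$ for every binary-input channel, with classical or quantum output.
\item[d)] Gallager's functions with and without $\tilde S$ (see Remark~\ref{definitions}) satisfy $E_0(\rho)=\underline E_0(\rho)$ for every classical binary-input channel and every $\rho\in[0,1]$.
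\end{enumerate}
\end{theorem}

We call such a $V$ \emph{universally useless}.
By a), the property does not depend on $p_S$ and can be checked two states at a time.
By d), a side channel that never raises the capacity never raises the random-coding exponent at any rate.

\begin{theorem}\label{thresholds}
Let $g^{-1}$ be the inverse of $g|_{[0,1]}$, and define
\begin{equation}
\eta^*:=\min_{0<\mu\le1}\frac{g^{-1}(\bar g(\mu))}{\mu},\qquad
q^*:=\frac{1-\eta^*}{2},\qquad c^*:=\frac{T}{q^*}-1 .
\label{constants}
\end{equation}
Then $0.05<q^*<0.0505$ and $5.43<c^*<5.51$.
\begin{enumerate}
\item[a)] For $0\le q\le1/2$, $\mathrm{BSC}(q)$ is universally useless if and only if $q\ge q^*$.
\item[b)] For $c\ge1$, let
\[
\gamma_c(V):=\min_{s,s'}\sum_{\tilde s}\bigl[V(\tilde s\mid s')\wedge cV(\tilde s\mid s)\bigr].
\]
Every $V$ with $\gamma_{c^*}(V)\ge T$ is universally useless.
This becomes false if the bound $T$ is lowered or the subscript $c^*$ is raised.
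\end{enumerate}
\end{theorem}

Since $\gamma_{c^*}\ge\gamma_1\ge\gamma$, Part b) contains the criterion of \cite{yang}.
The gap can be large.
If there are three states and $\tilde S$ is uniform on the two states other than $S$, then $\gamma(V)=0$, as for a noiseless side channel, while $\gamma_{c^*}(V)=1/2>T$.

\begin{theorem}\label{nonbinary}
Suppose that $|\mathcal X|\ge3$, that $p_S$ is uniform, and that the rows of $V$ are not all equal.
Then $C>\underline C$ for some channel with input alphabet $\mathcal X$ and binary output.
\end{theorem}

\begin{remark}\label{definitions}
Let $W_{x,s}$ be the output distribution, or density matrix, for input $x$ and state $s$.
A Shannon strategy $u\colon\tilde{\mathcal S}\to\mathcal X$ presents the decoder with
\[
P_u=\bigoplus_s p_S(s)\sum_{\tilde s}V(\tilde s\mid s)\,W_{u(\tilde s),s}.
\]
Then $C$ is the capacity of $u\mapsto P_u$ \cite{shannon}, \cite[eq.~(1)]{xu}; for quantum outputs it means the maximal Holevo information of this channel.
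In both cases $C\le\max_u\kl{P_u}{Q}$ for every $Q$.
For classical outputs,
\[
E_0(\rho):=-\ln\min_{p_U}\sum_{y,s}\Bigl(\sum_u p_U(u)P_u(y,s)^{1/(1+\rho)}\Bigr)^{1+\rho}.
\]
The quantities $\underline C$ and $\underline E_0$ are obtained by allowing only constant strategies.
\end{remark}

Several ingredients come from earlier work.
The optimality conditions for the strategy channel are used as in \cite{xu,yang}, and nonbinary inputs were first considered in \cite{xu}.
Theorem~\ref{segment} is a short consequence of a formula of Frenkel \cite{frenkel}; Beigi and Gohari \cite{beigi} had shown that $\chi$ is a classical mutual information curve when $\alpha,\beta$ are qubit states.
Up to scale, $I_\mu$ with $\mu\ne0$ is the information rate of an on-off Poisson channel with dark current \cite{wyner}.
The extremal examples of \cite{yang} correspond to $\mu=\pm1$, whereas $q^*$ is determined by a value of $|\mu|$ strictly below $1$.
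The passage from $\gamma_c$ to a polygon of testing probabilities is familiar from differential privacy \cite{kairouz}.

Sections~\ref{sec.segment} and \ref{sec.main} prove Theorems~\ref{segment} and \ref{main}.
Section~\ref{sec.thresholds} proves the other two theorems, and Section~\ref{sec.conclusion} concludes.
The scalar inequalities are collected in the appendices.

\section{Proof of Theorem~\ref{segment}}
\label{sec.segment}

\begin{IEEEproof}
Let $\tr^-$ denote the sum of the absolute values of the negative eigenvalues.
Frenkel's formula \cite{frenkel} states that if $A\ge0$ and $B$ is Hermitian with range contained in that of $A$, then
\[
-\frac{\diff^2}{\diff r^2}H(A+rB)\Big|_{r=0}=2\int_{\mathbf R}\frac{\tr^-(A+rB)}{|r|^3}\,\diff r .
\]
The function $\psi(r)=\tr^-z(r)$, $r\in\mathbf R$, is convex and Lipschitz, and it vanishes on $[0,1]$.
Its second derivative is therefore a finite nonnegative measure $M$ on $\mathbf R\setminus(0,1)$, and
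\[
\psi(r)=\int_{[1,\infty)}\bigl((r-\zeta)\vee0\bigr)M(\diff\zeta)+\int_{(-\infty,0]}\bigl((\zeta-r)\vee0\bigr)M(\diff\zeta).
\]
For $0<a<1$, take $A=z(a)$ and $B=\alpha-\beta$.
By Tonelli's theorem,
\[
-\chi''(a)=2\int_{\mathbf R}\frac{\psi(r)}{|r-a|^3}\,\diff r=\int\frac{M(\diff\zeta)}{|\zeta-a|}.
\]
(For distributions this is the elementary identity $-\chi''(a)=\sum_i(\alpha_i-\beta_i)^2/z_i(a)$.)
With $\mu=1/(2\zeta-1)\in[-1,1]$, we have $1/|\zeta-a|=-\frac{|\mu|}{2}I_\mu''(a)$.
Let $\nu$ be the image of $\frac{|\mu|}{2}M$ under $\zeta\mapsto\mu$.
Then $\chi$ and $\int I_\mu\,\nu(\diff\mu)$ are continuous, have the same second derivative on $(0,1)$, and vanish at $0$ and $1$.
They coincide, so $\chi\in\cone$.

Since $\frac{\diff}{\diff a}H(z(a))=-\tr(\alpha-\beta)\ln z(a)$, we have
\begin{equation}
\kl{z(t)}{z(a)}=\chi(a)+(t-a)\chi'(a)-\chi(t).
\label{bregman}
\end{equation}
The left side of \eqref{linear} is thus a linear functional $\mathcal L(\chi)$.
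For $\mu\ne0$ and $0<\delta<1/2$, let $B_{\mu,\delta}$ be the binary channel that outputs $1$ with probability $\delta(1-\mu(2x-1))$ on input $x\in\{0,1\}$.
Take its rows for $x=1$ and $x=0$ as $\alpha$ and $\beta$.
Comparing second derivatives gives
\begin{equation}
\chi=\delta\mu^2\Bigl(I_\mu+\frac{\delta}{1-\delta}\,I_{-\delta\mu/(1-\delta)}\Bigr).
\label{poisson}
\end{equation}
Suppose that \eqref{linear} holds for distributions on two points.
Dividing by $\delta\mu^2$ and letting $\delta\to0$ yields $\mathcal L(I_\mu)\ge0$ for $\mu\ne0$, and then for $\mu=0$ by continuity.
Integration gives $\mathcal L\ge0$ on $\cone$.
The reverse implication is trivial.
\end{IEEEproof}

\section{Proof of Theorem~\ref{main}}
\label{sec.main}

Given $a\in(0,1)$ and $t\in[0,1]$, call $\theta\in[0,1]$ \emph{admissible for $(a,t)$} if
\begin{equation}
(t-\theta)I'(a)\le I(t)\qquad\text{for all }I\in\cone .
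\label{admissible}
\end{equation}

\begin{lemma}\label{multiplier}
Suppose that $(\kappa_s,\kappa_{s'})\in\region$ for all $s,s'\in\mathcal S$.
For each $a\in(0,1)$, there is a single $\theta$ that is admissible for $(a,\kappa_s)$ for all $s$.
\end{lemma}

\begin{IEEEproof}
It is enough to check \eqref{admissible} for $I=I_\mu$.
The values of $\mu$ with $I_\mu'(a)>0$ require $\theta\ge t-R(a,t)$.
By the last identity in \eqref{basic}, those with $I_\mu'(a)<0$ require $\theta\le t+R(1-a,1-t)$.
The admissible set for $(a,\kappa_s)$ is therefore the closed interval
\[
[0,1]\cap\bigl[\kappa_s-R(a,\kappa_s),\ \kappa_s+R(1-a,1-\kappa_s)\bigr],
\]
which contains $\kappa_s$.
By \eqref{K.def}, no left endpoint of these intervals exceeds any right endpoint, so they have a common point.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
Let $z_s$ and $\chi_s$ be as in Theorem~\ref{segment}, with $\alpha=W_{1,s}$ and $\beta=W_{0,s}$.
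For a strategy $u$, put $\kappa_s=V(u^{-1}(1)\mid s)$, so that $P_u=\bigoplus_sp_S(s)z_s(\kappa_s)$.
The concave function $\sum_sp_S(s)\chi_s$ vanishes at $0$ and $1$ and has maximum $\underline C$.
Hence there is an $a\in(0,1)$ with
\begin{equation}
\sum_sp_S(s)\chi_s'(a)=0,
\label{stationary}
\end{equation}
and every such $a$ is a maximizer.
With $Q=\bigoplus_sp_S(s)z_s(a)$, equations \eqref{bregman} and \eqref{stationary} give, for every real $\theta$,
\begin{equation}
\kl{P_u}{Q}-\underline C=\sum_sp_S(s)\bigl[(\kappa_s-\theta)\chi_s'(a)-\chi_s(\kappa_s)\bigr].
\label{excess}
\end{equation}

\emph{a) implies c).}
For each $u$, choose $\theta$ by Lemma~\ref{multiplier}.
As $\chi_s\in\cone$, every term on the right of \eqref{excess} is nonpositive.
Thus $\underline C\le C\le\max_u\kl{P_u}{Q}\le\underline C$.

\emph{c) implies b).}
This is immediate.

\emph{b) implies a).}
Suppose that $(l,h)=(V(A\mid s),V(A\mid s'))\notin\region$.
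Then $s\ne s'$, and there are $a,\mu_1,\mu_2$ with $I_{\mu_1}'(a)>0>I_{\mu_2}'(a)$ and
\begin{equation}
h-l>\frac{I_{\mu_1}(h)}{I_{\mu_1}'(a)}+\frac{I_{\mu_2}(l)}{|I_{\mu_2}'(a)|}.
\label{violation}
\end{equation}
By continuity we may take $\mu_1,\mu_2\ne0$.
Use the channel $B_{\mu_1,\delta_1}$ in state $s'$, the channel $B_{\mu_2,\delta_2}$ in state $s$, and a constant output in all other states.
By \eqref{poisson}, the two sign conditions and \eqref{violation} remain true with $\chi_{s'},\chi_s$ in place of $I_{\mu_1},I_{\mu_2}$ for all small $\delta_1,\delta_2$.
The derivatives $\chi_{s'}'(a)$ and $\chi_s'(a)$ are continuous in $\delta_1$ and $\delta_2$, respectively, and tend to $0$ with them.
We can therefore choose small $\delta_1,\delta_2$ such that
\[
p_S(s')\chi_{s'}'(a)=-p_S(s)\chi_s'(a)=:\omega>0 .
\]
Now \eqref{stationary} holds, and \eqref{excess} for the indicator $u$ of $A$ reads
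\[
\kl{P_u}{Q}-\underline C=\omega\left(h-l-\frac{\chi_{s'}(h)}{\chi_{s'}'(a)}-\frac{\chi_s(l)}{|\chi_s'(a)|}\right)>0 .
\]
A capacity-achieving input with output distribution $Q$ must satisfy $\kl{P_u}{Q}\le C$ for all $u$ \cite[Theorem~4.5.1]{gallager}.
If $C=\underline C$, the distribution $(1-a,a)$ on the constant strategies would be such an input.
Hence $C>\underline C$.

\emph{a) implies d).}
The case $\rho=0$ is trivial, so let $0<\rho\le1$ and $\tau=1/(1+\rho)$.
For each $o=(y,s)$, put $w_o(t)=p_S(s)z_s(t)(y)$ and
\[
\ell_o(t)=(1-t)w_o(0)^\tau+t\,w_o(1)^\tau,\qquad G_o=w_o-\ell_o^{1+\rho}.
\]
Let $a_\rho=(1+\rho)^{-1/\rho}$.
By Proposition~\ref{G.property}, there is an $a\in[a_\rho,1-a_\rho]$ with $\sum_oG_o'(a)=0$; we use this $a$ from now on.
Put
\[
J_o(t)=(1+\rho)\ell_o(a)^\rho\bigl(w_o(t)^\tau-\ell_o(t)\bigr).
\]
Given $u$, choose $\theta$ by Lemma~\ref{multiplier}.
We have $P_u(o)=w_o(\kappa_s)$ and $(1+\rho)\ell_o(a)^\rho\ell_o'=w_o'-G_o'(a)$.
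Also, $\sum_yw_{(y,s)}'=0$ for each $s$.
It follows that
\begin{align*}
(1+\rho)\sum_o\ell_o(a)^\rho\bigl(P_u(o)^\tau-\ell_o(a)\bigr)
&=\sum_o\bigl[J_o(\kappa_s)+(\kappa_s-a)(w_o'-G_o'(a))\bigr]\\
&=\sum_o\bigl[J_o(\kappa_s)-(\kappa_s-\theta)G_o'(a)\bigr]\ge0,
\end{align*}
where the last step is Proposition~\ref{J.property}.
Average over any $p_U$ and write $\bar\ell_o=\sum_up_U(u)P_u(o)^\tau$.
H\"older's inequality then gives
\[
\sum_o\ell_o(a)^{1+\rho}\le\sum_o\bar\ell_o\,\ell_o(a)^\rho
\le\Bigl(\sum_o\bar\ell_o^{\,1+\rho}\Bigr)^{\tau}\Bigl(\sum_o\ell_o(a)^{1+\rho}\Bigr)^{1-\tau}.
\]
So the minimum defining $E_0(\rho)$ is attained by $(1-a,a)$ on the constant strategies.

\emph{d) implies b).}
For a fixed input distribution, Gallager's function is concave in $\rho$ and vanishes at $0$, where its slope is the mutual information \cite[Theorem~5.6.3]{gallager}.
Hence $C\le\liminf_{\rho\downarrow0}E_0(\rho)/\rho$ and $\underline E_0(\rho)\le\rho\,\underline C$.
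With d), these give $C\le\underline C$.
\end{IEEEproof}

\section{Proofs of Theorems~\ref{thresholds} and \ref{nonbinary}}
\label{sec.thresholds}

\begin{IEEEproof}[Proof of Theorem~\ref{thresholds}]
The numerical bounds follow from Proposition~\ref{eta.property}.

a) For $\mathrm{BSC}(q)$, the only pair in Theorem~\ref{main}a) that can lie above the diagonal is $(q,1-q)$.
By Proposition~\ref{K.property}, it belongs to $\region$ for $q=q^*$ and does not for $q<q^*$.
By convexity it belongs to $\region$ for $q^*\le q\le1/2$.

b) The binary erasure side channel with erasure probability $T$ is universally useless by \cite{yang}.
Theorem~\ref{main} then shows that $(0,1-T)$ and $(T,1)$ are in $\region$.
Consequently $\region$ contains the hexagon with vertices $(0,0)$, $(0,1-T)$, $(q^*,1-q^*)$, $(T,1)$, $(1,1)$, and $(1,0)$.
This hexagon is the part of the unit square where
\begin{equation}
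h-c^*l\le1-T\qquad\text{and}\qquad(1-l)-c^*(1-h)\le1-T .
\label{hexagon}
\end{equation}
On the other hand,
\[
\max_{s,s',A}\bigl[V(A\mid s')-cV(A\mid s)\bigr]=1-\gamma_c(V).
\]
If $\gamma_{c^*}(V)\ge T$, every pair $(V(A\mid s),V(A\mid s'))$ thus satisfies the first inequality of \eqref{hexagon}.
Complementing $A$ and exchanging $s$ and $s'$ gives the second.
So $V$ is universally useless.

For sharpness, a binary erasure side channel with erasure probability $\epsilon<T$ has $\gamma_{c^*}=\epsilon$ and is not universally useless \cite{yang}.
If $c>c^*$, then $q=T/(1+c)$ is less than $q^*$, although $\gamma_c(\mathrm{BSC}(q))=q+cq=T$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{nonbinary}]
Choose $A,s,s'$ with $l=V(A\mid s)<h=V(A\mid s')$.
Let the output be constant in all other states.
Those states only scale both capacities by $2/|\mathcal S|$, so we may assume that there are none.
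Let inputs $0$ and $1$ produce $Y=1$ with probabilities $\frac12-\delta$ and $\frac12+\delta$ in state $s'$, and with the two probabilities exchanged in state $s$.
All other inputs produce $Y=0$.

Let $Q$ be the product of $p_S$ and the Bernoulli$(1/5)$ distribution.
Both Bernoulli$(0)$ and Bernoulli$(1/2)$ have relative entropy $\ln\frac54$ with respect to Bernoulli$(1/5)$.
For a constant strategy, the terms linear in $\delta$ cancel between the two states.
Hence $\underline C\le\ln\frac54+O(\delta^2)$.

Now use the indicator of $A$ with probability $2/5$ and the constant strategy $2$ otherwise.
The first strategy produces $Y=1$ with probability $r=\frac12+\delta(h-l)$.
With $H_{\mathrm b}$ the binary entropy function,
\[
C\ge I(U;Y)=H_{\mathrm b}(2r/5)-\tfrac25H_{\mathrm b}(r)=\ln\tfrac54+\tfrac25(h-l)\delta\ln4+O(\delta^2).
\]
This exceeds $\underline C$ for small $\delta>0$.
\end{IEEEproof}

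\section{Conclusion}
\label{sec.conclusion}

One convex set $\region$ determines which side channels are useless for all binary-input channels.
The answer is the same for classical capacity, Holevo capacity, and Gallager's function on $[0,1]$.
The erasure threshold of \cite{yang} locates the point where the boundary of $\region$ leaves the side $l=0$ of the square, and $q^*$ locates the point where it crosses the axis of symmetry $l+h=1$.

The rest of that boundary is specified by \eqref{R.def} and \eqref{K.def}, but we have no closed form for it.
We have not treated Gallager's function outside $[0,1]$ or error exponents for quantum outputs.

\appendices

\section{Properties of $G(t)$ and $J(t)$}

Fix $\rho\in(0,1]$, and let $\tau=1/(1+\rho)$ and $a_\rho=(1+\rho)^{-1/\rho}\le1/2$.
Let $w$ be a nonnegative affine function on $[0,1]$, and put
\[
\ell(t)=(1-t)w(0)^\tau+t\,w(1)^\tau,\qquad G=w-\ell^{1+\rho},\qquad m=\int_0^1\ell(t)^\rho\,\diff t .
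\]
Since $w'=\ell(1)^{1+\rho}-\ell(0)^{1+\rho}=(1+\rho)\ell'm$, we have
\begin{equation}
G'(a)=(1+\rho)\ell'\bigl(m-\ell(a)^\rho\bigr).
\label{G.derivative}
\end{equation}
We shall also use the Hermite--Genocchi formula for a second divided difference.
If $f$ is continuous and concave on $[0,1]$, smooth on $(0,1)$, and zero at both endpoints, then
\begin{equation}
\frac{f(t)}{t(1-t)}=\iint_{u_1,u_2>0,\ u_1+u_2<1}\bigl(-f''(u_1t+u_2)\bigr)\,\diff u_1\diff u_2,\qquad 0<t<1 .
\label{divided}
\end{equation}

\begin{proposition}\label{G.property}
$G\in\cone$ and $G'(a_\rho)\ge0\ge G'(1-a_\rho)$.
\end{proposition}

\begin{IEEEproof}
If $w$ is constant, then $G=0$.
Otherwise, by the reflection $t\mapsto1-t$, we may assume that $\ell'>0$.
The function $G$ vanishes at $0$ and $1$, and $-G''=\rho(1+\rho)(\ell')^2\ell^{\rho-1}$.
For $\rho=1$, $G$ is a positive multiple of $I_0$.
For $\rho<1$,
\[
\ell^{\rho-1}=\frac{\sin\pi\rho}{\pi}\int_0^\infty\frac{r^{\rho-1}}{\ell+r}\,\diff r ,
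\]
and each $1/(\ell+r)$ is a positive multiple of some $-I_\mu''$.
Evaluation at $t=1/2$ shows that the mixing measure is finite.
Thus $G\in\cone$.

The reverse Minkowski inequality and Jensen's inequality give
\[
\ell(a_\rho)=\ell(0)+\ell'\Bigl(\int_0^1t^\rho\,\diff t\Bigr)^{1/\rho}\le m^{1/\rho}\le\ell(1/2)\le\ell(1-a_\rho).
\]
The signs of $G'$ now follow from \eqref{G.derivative}.
\end{IEEEproof}

\begin{lemma}\label{means}
Let $0\le\sigma\le1-2a_\rho$ and $k=\sigma\vee(\frac1{15}+\frac7{10}\sigma)$.
Then $\sigma\le0.28$.
Moreover, if $\ell(t)=1+\lambda(2t-1)$ with $0<\lambda\le1$, then
\[
m\bigl[(1-\lambda\sigma)^{-\rho}+k(1+\lambda)^{-\rho}\bigr]\le1+k .
\]
\end{lemma}

\begin{IEEEproof}
Put $\epsilon=1-\rho$ and $\bar\sigma=\epsilon(0.2+0.08\epsilon)$.
We have
\[
\sigma+\frac{\sigma^2}2\le-\ln(1-\sigma)\le\frac{\ln(1+\rho)}{\rho}-\ln2
=\epsilon\int_0^1\frac{r\,\diff r}{(1+\rho r)(1+r)} .
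\]
The integral is convex in $\rho$, so it is at most $\rho(\ln2-\frac12)+\epsilon(1-\ln2)\le0.194+0.114\epsilon$.
Also $\bar\sigma+\bar\sigma^2/2\ge\epsilon(0.2+0.1\epsilon+0.016\epsilon^2)$.
Since $0.006-0.014\epsilon+0.016\epsilon^2$ has negative discriminant, we obtain $\sigma\le\bar\sigma\le0.28$.
It follows that
\[
\Bigl(1-\frac\epsilon2\Bigr)\sigma\le\frac\epsilon5,\qquad
\Bigl(1-\frac{4\epsilon}{15}\Bigr)\sigma\le\epsilon\Bigl(\frac15+\frac{2\epsilon}{75}-\frac{8\epsilon^2}{375}\Bigr)\le\frac{5\epsilon}{24}\le\frac{19\epsilon}{90},
\]
and therefore
\begin{equation}
\sigma+\Bigl(1-\frac\epsilon2\Bigr)\sigma^2\le\epsilon\Bigl(\frac{19}{90}+\frac{7\sigma}{15}\Bigr)\le\frac{\epsilon(1+4k)}6 .
\label{sigma.bound}
\end{equation}

Denote the bracket in the statement by $\Lambda(\lambda)$.
Its second derivative
\[
\Lambda''(\lambda)=\rho(1+\rho)\bigl[\sigma^2(1-\lambda\sigma)^{-\rho-2}+k(1+\lambda)^{-\rho-2}\bigr]
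\]
is convex.
Because $k\ge\sigma$ and $\sigma((1-\sigma)^{-3}-1)<1/2$, we have $\sigma^2(1-\sigma)^{-3}+k/4\le\sigma^2+k$.
Thus $\Lambda''(1)\le\Lambda''(0)$, and so $\Lambda''\le\Lambda''(0)$ on $[0,1]$.
Taylor's theorem, $\lambda\ge\lambda^2$, and \eqref{sigma.bound} now give
\begin{align*}
\Lambda(\lambda)&\le1+k-\rho(k-\sigma)\lambda+\rho\Bigl(1-\frac\epsilon2\Bigr)(\sigma^2+k)\lambda^2\\
&\le1+k+\rho\lambda^2\Bigl[\sigma+\Bigl(1-\frac\epsilon2\Bigr)\sigma^2-\frac{\epsilon k}2\Bigr]
\le(1+k)\Bigl(1+\frac{\rho\epsilon\lambda^2}6\Bigr).
\end{align*}
Finally, $m=\sum_{j\ge0}\binom{\rho}{2j}\lambda^{2j}/(2j+1)\le1-\rho\epsilon\lambda^2/6$, since all terms with $j\ge1$ are nonpositive.
Multiplying the two bounds proves the claim.
\end{IEEEproof}

\begin{proposition}\label{J.property}
Let $a\in[a_\rho,1-a_\rho]$ and $J(t)=(1+\rho)\ell(a)^\rho(w(t)^\tau-\ell(t))$.
If $\theta$ is admissible for $(a,t)$, then $(t-\theta)G'(a)\le J(t)$.
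\end{proposition}

\begin{IEEEproof}
Both sides vanish if $w$ is constant.
The statement is invariant under reflecting $w$, $a$, $t$, and $\theta$ about $1/2$, and under scaling $w$.
We may thus assume that $\ell(t)=1+\lambda(2t-1)$ with $0<\lambda\le1$.
Let $w_*=\ell(a)^{1+\rho}$.
The function $J$ is concave and vanishes at $0$ and $1$, and
\begin{equation}
G'(a)-J'(r)=w'\bigl(1-(w_*/w(r))^{1-\tau}\bigr),\qquad 0<r\le1 .
\label{J.derivative}
\end{equation}
The following three cases cover all possibilities.

a) Suppose that $w(t)\le w_*$.
If $w(t)>0$, concavity of $r\mapsto r^\tau$ gives $w(t)^\tau-\ell(t)\ge\tau w(t)^{\tau-1}G(t)$, and hence
\[
J(t)\ge(w_*/w(t))^{1-\tau}G(t)\ge G(t).
\]
If $w(t)=0$, then $J(t)=G(t)=0$.
In either case, apply \eqref{admissible} to $G\in\cone$.

b) Suppose that $w(t)>w_*$ and $G'(a)\le0$.
By \eqref{J.derivative}, $rG'(a)-J(r)$ increases on $[t,1]$.
Therefore $tG'(a)-J(t)\le G'(a)\le\theta G'(a)$.

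c) Suppose that $G'(a)>0$.
We may assume $t>\theta$, because $J\ge0$.
By \eqref{G.derivative} and $m\le1$, the number $\sigma=1-2a$ lies in $(0,1-2a_\rho]$.
Let $k$ be as in Lemma~\ref{means}.

For $0\le\mu<1$, $-I_\mu''$ is nondecreasing, so \eqref{divided} gives $I_\mu(t)\le t(1-t)|I_\mu'(1)|$.
Since $\sigma\le0.28$,
\[
\frac{I_0'(a)}{|I_0'(1)|}=\sigma,\qquad
\frac{I_{1/2}'(a)}{|I_{1/2}'(1)|}=\frac{4+4\ln2-6\ln3+4\ln(1+\sigma/2)}{6\ln3-4}
\ge\frac{0.18+1.86\sigma}{2.6}\ge\frac1{15}+\frac{7\sigma}{10}.
\]
Applying \eqref{admissible} to $I_0$ and $I_{1/2}$, we obtain $(t-\theta)k\le t(1-t)$.

By \eqref{G.derivative} and \eqref{J.derivative},
\[
\frac{G'(a)}{|J'(1)|}=\frac{m(1-\lambda\sigma)^{-\rho}-1}{1-m(1+\lambda)^{-\rho}},
\]
and this is at most $k$ by Lemma~\ref{means}.
Lastly, $-J''$ is a positive multiple of $w^{\tau-2}$, which is decreasing.
So \eqref{divided} gives $J(t)\ge t(1-t)|J'(1)|$.
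Combining the three bounds,
\[
(t-\theta)G'(a)\le(t-\theta)k\,|J'(1)|\le t(1-t)|J'(1)|\le J(t).
\]
\end{IEEEproof}

\section{Properties of $\eta^*$ and $\region$}

For $0\le\eta\le1$, define
\[
\Phi_\eta(\mu)=\bar g(\mu)-g(\eta\mu),\qquad
N_\eta(\mu)=I_\mu\Bigl(\frac{1+\eta}2\Bigr),\qquad
v(\mu)=\frac{g(\mu)-g(-\mu)}{2\mu^2}=\sum_{i\ge1}\frac{\mu^{2i-1}}{2i(2i+1)} .
\]
The function $v$ is odd and increasing.
Directly from the definition of $I_\mu$,
\begin{equation}
\Phi_\eta=\mu^2(N_\eta-\eta v),\qquad
\tfrac12I_\mu'(a)=v(\mu)+\frac{\ln(1-\mu x)}{\mu},\qquad x=2a-1,
\label{identities}
\end{equation}
where the last quotient is read as $-x$ at $\mu=0$.

\begin{proposition}\label{eta.property}
The minimum in \eqref{constants} is attained at some $\mu^*\in(0.9,0.93)$.
Moreover, $0.899<\eta^*<0.9$, and $v^*:=v(\mu^*)$ satisfies $0.216<v^*<0.235$.
\end{proposition}

\begin{IEEEproof}
For $\mu>0$, $\Phi_\eta(\mu)$ is strictly decreasing in $\eta$ and vanishes at $\eta(\mu):=g^{-1}(\bar g(\mu))/\mu$.
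We have $\Phi_\eta(0)=\Phi_\eta'(0)=0$ and
\[
\Phi_\eta''(\mu)=\frac1{1-\mu^2}-\frac{\eta^2}{1-\eta\mu},
\]
which has at most two zeros.
By Rolle's theorem, $\Phi_\eta$ has at most two zeros in $(0,1]$.
We use the following values, each accurate to one unit in the last place shown:
\[
\begin{array}{c|cccc}
\mu&\bar g(\mu)&g(0.9\mu)&g(0.899\mu)&v(\mu)\\ \hline
0.90&0.494632&0.494461&0.4930&0.2162\\
0.92&0.525203&0.525235&&\\
0.93&0.541433&0.541317&0.5396&0.2340
\end{array}
\]
They show that $\Phi_{0.9}$ has two zeros in $(0.9,0.93)$, and hence is positive on the rest of $(0,1]$ outside that interval.
Thus $\eta(0.92)<0.9$, while $\eta(\mu)>0.9$ for $\mu\notin(0.9,0.93)$.
This locates $\mu^*$ and $v^*$ and gives $\eta^*<0.9$.

The tangent to the convex function $\bar g$ at $0.92$ has slope $\frac12\ln24$.
It exceeds $0.4934$ at $0.9$ and $0.5410$ at $0.93$.
It therefore lies strictly above the convex function $g(0.899\mu)$ on $[0.9,0.93]$.
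So $\Phi_{0.899}(\mu^*)>0$, that is, $\eta^*>0.899$.
\end{IEEEproof}

\begin{lemma}\label{parabola}
For $0\le\mu\le1$, $\;N_{\eta^*}(\mu)\ge\eta^*(v(\mu)+v^*)^2/(4v^*)$.
\end{lemma}

\begin{IEEEproof}
Write $\eta=\eta^*$ and $b=\eta/(4v^*)$, so that $0.95<b<1.05$.
Let
\[
F=N_\eta-b(v+v^*)^2=\Phi_\eta/\mu^2-b(v-v^*)^2 .
\]
Since $\Phi_\eta\ge0$ on $(0,1]$ with equality at the interior point $\mu^*$, $F$ has a zero of multiplicity at least two there.
We show that it has no further zeros in $(0,1)$ by counting sign changes in a power series.

Write $(\mu^2v^2)''=\sum_ne_n\mu^n$.
Then $e_n=0$ if $n$ is zero or odd, and
\[
e_{2j-2}=2j(2j-1)\sum_{i+k=j,\ i,k\ge1}\frac1{2i(2i+1)\,2k(2k+1)} .
\]
In particular, $e_2=1/3$, $e_4=1/2$, $e_6<0.585$, and $e_8<0.631$.
The summand equals
\[
\frac1{(2j+1)^2}\Bigl(\frac1{2i}+\frac1{2k+1}\Bigr)\Bigl(\frac1{2i+1}+\frac1{2k}\Bigr)
\le\frac1{(2j+1)^2}\Bigl(\frac1{2i(2i+1)}+\frac1{2k(2k+1)}+\frac1{2ik}\Bigr).
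\]
With $L_j=\sum_{i=1}^{j-1}1/i$, it follows that
\[
e_{2j-2}\le\frac{2j}{2j+3}\Bigl(2(1-\ln2)+\frac{L_j}j\Bigr)\le\frac{1.228j+2L_j}{2j+3}.
\]
The bound $L_j\le1.2+0.186j$ holds for $j=6$, and for larger $j$ by induction.
Hence $e_n\le0.8$ for all $n\ge10$.

Now expand $(\mu^2F)''=\sum_nf_n\mu^n$.
As $(\mu^2v)''=\mu/(1-\mu^2)$, we have $f_0=1-\eta^2-\eta v^*/2>0$ and, for $n\ge1$,
\[
f_n=\begin{cases}
\eta/2-\eta^{n+2}&\text{if $n$ is odd},\\
1-\eta^{n+2}-be_n&\text{if $n$ is even}.
\end{cases}
\]
The coefficients of $(1+\mu)(\mu^2F)''$ are $f_0,d_0,d_1,\ldots$, where $d_n=f_n+f_{n+1}$.
For $n\ge1$,
\[
d_n=p_n-b(e_n+e_{n+1}),\qquad p_n=1+\eta/2-(1+\eta)\eta^{n+2}.
\]
The sequence $p_n$ is increasing, and $0.899<\eta<0.9$ gives
\[
p_2<0.21,\qquad p_4<0.45,\qquad p_6>0.63,\qquad p_7>0.71,\qquad p_9>0.85 .
\]
Therefore $d_n<0$ for $1\le n\le4$ and $d_n>0$ for $n\ge6$.
Whatever the signs of $d_0$ and $d_5$, the coefficient sequence has exactly two sign changes.

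By Descartes' rule for power series \cite[Part~V, Chapter~1]{polya}, the number of positive zeros inside the radius of convergence, counted with multiplicity, is at most the number of sign changes.
So $(\mu^2F)''$ has at most two zeros in $(0,1)$.
Because $\mu^2F$ has a double zero at the origin, Rolle's theorem shows that $F$ has at most two zeros in $(0,1)$, again with multiplicity.
The zero at $\mu^*$ is thus the only one and is exactly double.
Since $F(0)=f_0/2>0$, we conclude that $F\ge0$ on $[0,1]$.
\end{IEEEproof}

\begin{proposition}\label{K.property}
$(q^*,1-q^*)\in\region$, and $(q,1-q)\notin\region$ for $0\le q<q^*$.
\end{proposition}

\begin{IEEEproof}
Put $\eta=1-2q$ and $t=1-q$.
The point $(q,1-q)$ is in $\region$ exactly when
\begin{equation}
\eta\le R(a,t)+R(1-a,t)\qquad\text{for all }a\in(0,1).
\label{symmetric}
\end{equation}
If $q<q^*$, then $\Phi_\eta(\mu^*)<0$.
By \eqref{identities}, $2R(1/2,t)\le N_\eta(\mu^*)/v^*<\eta$, so \eqref{symmetric} fails.

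Let $q=q^*$ and $x=2a-1$.
It suffices to prove $R(a,t)\ge\frac\eta2(1+x/v^*)$, since adding this bound for $a$ and $1-a$ gives \eqref{symmetric}.
The bound is trivial for $x\le-v^*$.
For $x>-v^*$, we must show that
\begin{equation}
\eta\Bigl(1+\frac{x}{v^*}\Bigr)\frac{I_\mu'(a)}2\le N_\eta(\mu)\qquad\text{whenever }I_\mu'(a)>0 .
\label{goal}
\end{equation}

If $\mu\ge0$, then $I_\mu'(a)/2\le v(\mu)-x$ by \eqref{identities}.
As $(v^*+x)(v(\mu)-x)\le(v(\mu)+v^*)^2/4$, inequality \eqref{goal} follows from Lemma~\ref{parabola}.

If $\mu<0$, then $v(\mu)<0$, so $I_\mu'(a)>0$ forces $-v^*<x<0$.
By \eqref{identities}, $I_\mu'(a)/2\le|x|/(1-v^*)$.
The left side of \eqref{goal} is therefore at most $\eta v^*/(4(1-v^*))<0.07$.
On the other hand, $2(u_1t+u_2)-1$ has mean $\eta/3$ over the triangle in \eqref{divided}, so Jensen's inequality gives
\[
N_\eta(\mu)\ge\frac{(1-\eta^2)/2}{1-\mu\eta/3}\ge\frac{0.095}{1.3}>0.07 .
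\]
This proves \eqref{goal}.
\end{IEEEproof}

\end{document}
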